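\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cyc}{\operatorname{cyc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Real stability of cycle-weighted permanents]
{Real stability of cycle-weighted permanents and a conjecture of Haglund}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \(\alpha\)-permanent gives each cycle of a permutation the weight
\(\alpha>0\).  We prove that the \(\alpha\)-permanent of the
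\(n\times n\) matrix \((z_i+w_j)\) is real stable for every \(n\) if and
only if \(\alpha\geq1/2\).  The case \(\alpha=1\) is Grace's apolarity
theorem.  For \(\alpha\geq1/2\), diagonal specialization gives Haglund's
cycle-weighted analogue of the monotone column permanent conjecture for
matrices whose rows are increasing affine images of one vector.  For general
monotone matrices we disprove that conjecture: for every
\(\alpha>(1+\sqrt5)/2\), and hence for every integer \(\alpha\geq2\), it
fails for a \(4\times4\) matrix that is monotone in both rows and columns.
The stability proof combines a half-plane argument, resembling one in work of
Jiang on antichain polynomials, with a minimum principle for a wave equation.
\end{abstract}

\maketitle

\section{Introduction}

Let \(S_n\) be the symmetric group on \([n]=\{1,\ldots,n\}\), and let
\(\cyc(\pi)\) be the number of cycles of \(\pi\in S_n\).  The
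\emph{\(\alpha\)-permanent} of an \(n\times n\) matrix \(A\) is
\[
 \per_\alpha(A)=\sum_{\pi\in S_n}\alpha^{\cyc(\pi)}
                \prod_{i=1}^nA_{i,\pi(i)}.
\]
It is unchanged by transposition.  We assume throughout that \(\alpha>0\),
and we write \(J\) for the all-ones matrix.

Haglund, Ono, and Wagner \cite{HOW} conjectured that \(\per_1(xJ+A)\) is
real-rooted whenever the real matrix \(A\) has weakly decreasing columns.
This was proved by Br\"and\'en, Haglund, Visontai, and Wagner \cite{BHVW}.
Haglund \cite{Haglund} introduced the cycle weight into this problem.  He
proved real-rootedness for Ferrers boards and conjectured an extension to real
arrays.  Call a real matrix \emph{doubly monotone} if it decreases weakly down
its columns and increases weakly along its rows; the doubly monotone
\(0\)--\(1\) matrices are the Ferrers boards.  By \emph{Haglund's conjecture}
we mean the assertion that \(\per_\alpha(xJ+A)\) is real-rooted for every
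doubly monotone \(A\).\footnote{This formulation is ours and has not been
compared word for word with \cite{Haglund}.  Theorem~\ref{thm:false} also
refutes the versions in which \(\alpha\) is an integer, the entries are
positive, or only the columns are monotone.}
We show that this conjecture is false.  We also determine exactly when the
cycle weight can be inserted into its classical prototype, Grace's theorem.

Put \(\HH=\{z\in\C:\Im z>0\}\).  A polynomial is \emph{stable} if it has no
zero with all variables in \(\HH\), and \emph{real stable} if its
coefficients are also real.  Give every row and every column its own variable,
and define
\[
 G_{n,\alpha}(z,w)=\per_\alpha\bigl(z_i+w_j\bigr)_{i,j\in[n]}.
\]
The stability of \(G_{n,1}\) is a form of Grace's apolarity theorem
\cite{Grace}; see \cite{BrandenWagner,Ruelle}.  The usual proofs rely on the
symmetry of \(G_{n,1}\) in the variables \(z_i\) alone, which is lost when
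\(\alpha\neq1\).

\begin{theorem}\label{thm:stable}
The polynomial \(G_{n,\alpha}(z,w)\) is real stable for every positive
integer \(n\) if and only if \(\alpha\geq1/2\).
\end{theorem}

In Ruelle's terminology \cite{Ruelle}, this gives a one-parameter family of
Grace-like polynomials.  It has the following consequences, in which no
ordering of the data is assumed.

\begin{theorem}\label{thm:real}
Let \(\alpha\geq1/2\).
\begin{enumerate}
\item[(a)] If \(A_{ij}=u_i+\lambda_iv_j\), with \(u_i,v_j\in\R\) and
\(\lambda_i\geq0\), then \(\per_\alpha(xJ+A)\) is real-rooted.
\item[(b)] If \(f(z_1,\ldots,z_n)\) is stable and has degree at most one in
each variable, then
\(\sum_{\pi\in S_n}\alpha^{\cyc(\pi)}f(z_{\pi(1)},\ldots,z_{\pi(n)})\)
is stable or zero.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:false}
\leavevmode
\begin{enumerate}
\item[(a)] For every \(\alpha>(1+\sqrt5)/2\), there is a doubly monotone
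\(4\times4\) matrix \(A\) with positive entries such that
\(\per_\alpha(xJ+A)\) has a nonreal zero.
\item[(b)] For every \(\alpha\neq1\), there is a real \(3\times3\) matrix
\(A\) with weakly decreasing columns such that \(\per_\alpha(xJ+A)\) has a
nonreal zero.
\end{enumerate}
\end{theorem}

Thus the theorem of \cite{BHVW} holds for no positive cycle weight other than
\(1\), whereas Grace's theorem holds on a half-line.  For \(\alpha\neq1\), the
closest earlier results known to us are Haglund's theorem on Ferrers boards
and its multivariate refinement for the staircase board in \cite{BHVW}.
Br\"and\'en and Wagner \cite{BrandenWagner} decided the analogue of
Theorem~\ref{thm:real}(b) for the uniform measure on a subgroup of \(S_n\).
Theorem~\ref{thm:false} does not determine every value of \(\alpha\) at which
Haglund's conjecture fails.

One step of our method resembles Jiang's proof of real stability for layer-refined
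antichain polynomials \cite{Jiang}.  There, a univariate polynomial is first
refined to several variables.  A partial fraction expansion with positive
residues then places two numbers in one half-plane, which is incompatible with
the value of their product at a hypothetical zero.  The two Jacobi-type
polynomials in that proof are cycle-weighted permanents, with \(\alpha=1\)
and \(\alpha=3\); see \eqref{eq:jacobi}.  Here we place all \(n\) terms in the
partial fraction expansion of a logarithmic derivative in one half-plane.
Their pairwise products then contradict a wave equation at a hypothetical
interior minimum.  The wave equation and the minimum principle are the
main ingredients.  The counterexamples come from arranging a residue of
the wrong sign.

\section{Matching expansion}

Write \((\alpha)_m=\alpha(\alpha+1)\cdots(\alpha+m-1)\), and let
\(S=\operatorname{diag}(s_1,\ldots,s_n)\).  We use the identity
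\begin{equation}\label{eq:master}
 \per_\alpha(A)=[s_1\cdots s_n]\det(I-SA)^{-\alpha}
\end{equation}
of Foata and Zeilberger \cite{FoataZeilberger} and Vere-Jones
\cite{VereJones}.  To check it, write the power as
\(\exp(\alpha\sum_k\operatorname{tr}(SA)^k/k)\) and work modulo
\(s_1^2,\ldots,s_n^2\).  The sum in the exponent then lists every cycle once,
and the exponential lists every set of disjoint cycles once.

Let \(\mathcal M_k\) be the set of \(k\)-edge matchings of the complete graph
on \([n]\).  For a matching \(M\), let \(U(M)\) be its set of unmatched
vertices.  Put
\[
 \omega_{ij}=(z_i-z_j)(w_i-w_j),\qquad
 \omega(M)=\prod_{\{i,j\}\in M}\omega_{ij}.
\]

\begin{proposition}\label{prop:matching}
For every positive integer \(n\),
\begin{equation}\label{eq:matching}
 G_{n,\alpha}(z,w)=\sum_{0\leq k\leq n/2}(\alpha)_{n-k}
 \sum_{M\in\mathcal M_k}\omega(M)\prod_{i\in U(M)}(z_i+w_i).
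\end{equation}
\end{proposition}

\begin{proof}
The matrix \(A=(z_i+w_j)\) has rank at most two, and its principal minor on
\(\{i,j\}\) is \(-\omega_{ij}\).  Hence \(\det(I-SA)=1-E\), where
\[
 E=\sum_i(z_i+w_i)s_i+\sum_{i<j}\omega_{ij}s_is_j.
\]
Expand \((1-E)^{-\alpha}=\sum_m(\alpha)_mE^m/m!\).  A matching with \(k\)
edges partitions \([n]\) into \(m=n-k\) blocks, and it occurs \(m!\) times in
the coefficient of \(s_1\cdots s_n\) in \(E^m\).  Now apply
\eqref{eq:master}.
\end{proof}

The same identity explains the relation with \cite{Jiang}.  Let \(n=p+q\),
and let \(A_{ij}=x\) for \(i\leq p<j\) and \(A_{ij}=1\) otherwise.  With
\(\sigma=\sum_{i\leq p}s_i\) and \(\tau=\sum_{i>p}s_i\), we have
\(\det(I-SA)=(1-\sigma)(1-\tau)-x\sigma\tau\).  Expansion in powers of \(x\)
gives
\begin{equation}\label{eq:jacobi}
 \per_\alpha(A)=(\alpha)_p(\alpha)_q\,{}_2F_1(-p,-q;\alpha;x).
\end{equation}
The last factor is the polynomial \(F_{p,q}\) of \cite{Jiang} when
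\(\alpha=1\), and \(T_{p+1,q+1}\) when \(\alpha=3\).

\section{A homogeneous lift and its wave equation}

Fix \(z,w\in\HH^n\).  On \(\R^5\), with coordinates \(\xi=(a,b,c,d,\rho)\),
define
\[
 Q=bc-ad-\rho^2,\qquad
 \ell_i=az_iw_i+bz_i+cw_i+d,\qquad
 K=\{\xi\neq0:Q(\xi)\geq0\}.
\]
The substitution
\begin{equation}\label{eq:coordinates}
 b=t_1+y_1,\qquad c=t_1-y_1,\qquad a=y_2+t_2,\qquad d=y_2-t_2
\end{equation}
turns \(Q\) into \(t_1^2+t_2^2-y_1^2-y_2^2-\rho^2\).  Thus \(Q\) has
signature \((2,3)\), and \((t_1,t_2)\neq0\) on \(K\).  Orthogonality will
always refer to \(Q\).  The Laplacian of \(Q\) is
\[
 \Delta=\partial_{t_1}^2+\partial_{t_2}^2-\partial_{y_1}^2
        -\partial_{y_2}^2-\partial_\rho^2
       =4\partial_b\partial_c-4\partial_a\partial_d-\partial_\rho^2.
\]

Set
\begin{equation}\label{eq:lift}
 p_k=\sum_{M\in\mathcal M_k}\omega(M)\prod_{i\in U(M)}\ell_i,
 \qquad
 P=\sum_{0\leq k\leq n/2}(\alpha)_{n-k}Q^kp_k.
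\end{equation}
The complex polynomial \(P\) is homogeneous of degree \(n\) and even in
\(\rho\).  By Proposition~\ref{prop:matching},
\begin{equation}\label{eq:value}
 G_{n,\alpha}(z,w)=P(0,1,1,0,0),\qquad (0,1,1,0,0)\in K.
\end{equation}
We shall prove that \(P\) has no zero on \(K\) when \(\alpha\geq1/2\).  The
boundary of \(K\) is easy to handle.

\begin{lemma}[Boundary values]\label{lem:boundary}
No \(\ell_i\) vanishes on \(K\).  Where \(Q=0\), we have
\(P=(\alpha)_n\ell_1\cdots\ell_n\).
\end{lemma}

\begin{proof}
On \(K\) we have \(bc-ad\geq0\) and \((a,b,c,d)\neq0\).  If \(a=b=0\), then
\(\ell_i=cw_i+d\neq0\).  Otherwise \(aw_i+b\neq0\), and
\[
 \Im\frac{\ell_i}{aw_i+b}
 =\Im z_i+\frac{(bc-ad)\Im w_i}{|aw_i+b|^2}>0.
\]
The second assertion is immediate from \eqref{eq:lift}.
\end{proof}

The next equation says formally that \(P\) is harmonic when \(\rho\) is the
radius in \(2\alpha-2\) further dimensions.  This use of a real dimension
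parameter goes back to Weinstein \cite{Weinstein}.

\begin{proposition}\label{prop:wave}
The polynomial \(P\) satisfies
\begin{equation}\label{eq:wave}
 \boxed{\quad\Delta P-(2\alpha-3)\,\rho^{-1}\partial_\rho P=0.\quad}
\end{equation}
Here \(\rho^{-1}\partial_\rho P\) is a polynomial, and it agrees with
\(\partial_\rho^2P\) where \(\rho=0\).
\end{proposition}

\begin{proof}
The last sentence holds because \(P\) is even in \(\rho\).  For \(i\neq j\),
\[
 \Delta(\ell_i\ell_j)=4(z_iw_j+z_jw_i-z_iw_i-z_jw_j)=-4\omega_{ij}.
\]
A matching with \(k+1\) edges arises in \(k+1\) ways by adding an edge to a
smaller matching.  Therefore \(\Delta p_k=-4(k+1)p_{k+1}\).

If \(p\) is homogeneous of degree \(m\) and independent of \(\rho\), then
\(\Delta Q=10\) and Euler's identity give
\[
\begin{aligned}
 \Delta(Q^kp)&=2k(2k+2m+3)Q^{k-1}p+Q^k\Delta p,\\
 \rho^{-1}\partial_\rho(Q^kp)&=-2kQ^{k-1}p.
\end{aligned}
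\]
Take \(p=p_k\) and \(m=n-2k\).  The operator in \eqref{eq:wave} sends
\((\alpha)_{n-k}Q^kp_k\) to
\[
 4k(\alpha)_{n-k+1}Q^{k-1}p_k-4(k+1)(\alpha)_{n-k}Q^kp_{k+1}.
\]
Since \(p_k=0\) for \(k>n/2\), the sum over \(k\) telescopes to zero.
\end{proof}

\section{A minimum principle and real stability}

Let \(\Gamma\) be the circle \((t_1,t_2)=(\cos\phi,\sin\phi)\),
\(y_1=y_2=\rho=0\), for \(0\leq\phi\leq2\pi\).  Call
\((z,w)\in\HH^{2n}\) \emph{admissible} if \(P\) has no zero on \(K\) and the
curve \(P(\Gamma)\) has winding number \(n\) about the origin.

\begin{lemma}[Common half-plane]\label{lem:half-plane}
Let \((z,w)\) be admissible.  Suppose that \(Q(\xi)>0\) and that \(v\in K\)
is orthogonal to \(\xi\).  Write
\begin{equation}\label{eq:factor}
 P(\xi+sv)=P(\xi)\prod_{j=1}^n(1+\kappa_js).
\end{equation}
Then the numbers \(\Im\kappa_j\) are all positive or all negative.
\end{lemma}

\begin{proof}
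The vectors \(\xi,v\) are linearly independent, and \(Q\geq0\) on their span.
Hence the loop \(\xi\cos\phi+v\sin\phi\) lies in \(K\).  Along it,
\[
 P=P(\xi)\prod_{j=1}^n(\cos\phi+\kappa_j\sin\phi).
\]
Since this never vanishes, no \(\kappa_j\) is real.  The winding number of
the \(j\)-th factor is the sign of \(\Im\kappa_j\).

Shrinking the coordinates \(y_1,y_2,\rho\) to zero deforms the loop inside
\(K\) to a nondegenerate ellipse centered at the origin of the
\((t_1,t_2)\)-plane.  That ellipse is homotopic in \(K\) to \(\Gamma\) or to
its reverse.  The \(n\) signs therefore sum to \(n\) or to \(-n\).
\end{proof}

The \(\kappa_j\) are the values at \(s=0\) of the terms in the partial
fraction expansion of the logarithmic derivative of \eqref{eq:factor}.  We now
use the fact that any two of them lie in the same half-plane.

\begin{lemma}[Minimum principle]\label{lem:minimum}
Let \(n\geq2\) and \(\alpha\geq1/2\), and let \((z,w)\) be admissible.  If
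\(\nu\) is one of the coordinate functions \(a,b,c,d\), then
\(|\nu|^n/|P|\) attains its maximum over \(K\) at a point where \(Q=0\).
\end{lemma}

\begin{proof}
The function is continuous on \(K\) and invariant under real scaling, so it
attains a positive maximum at some point \(\xi\).  Suppose that
\(Q(\xi)>0\).  After scaling \(\xi\) and multiplying \(P\) by a nonzero
complex constant, we may assume that \(\nu(\xi)=1\) and \(P(\xi)=1\).  For
\(v\in\R^5\), define a real linear form and a real quadratic form by
\[
 B(v)=\Im\partial_vP(\xi),\qquad
 T(v)=\Re\partial_v^2P(\xi)-n(n-1)\nu(v)^2.
\]
Euler's identity gives \(T(\xi)=0\).

For small real \(s\), maximality gives
\(|P(\xi+sv)|^2\geq(1+s\nu(v))^{2n}\), with equality at \(s=0\).  Comparing
the coefficients of \(s\) and of \(s^2\), we obtain
\begin{equation}\label{eq:lower}
 \Re\partial_vP(\xi)=n\nu(v),\qquad T(v)\geq-B(v)^2
 \qquad(v\in\R^5).
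\end{equation}

Now let \(v\in K\cap\xi^\perp\).  In the notation of \eqref{eq:factor},
\[
 \partial_vP(\xi)=\sum_j\kappa_j,\qquad
 \partial_v^2P(\xi)=\sum_{j\neq l}\kappa_j\kappa_l.
\]
By Lemma~\ref{lem:half-plane}, \(\Im\kappa_j\Im\kappa_l>0\) for all \(j,l\).
Since \(n\geq2\), this and the Cauchy--Schwarz inequality give
\[
 \Re\partial_v^2P(\xi)
 <\sum_{j\neq l}\Re\kappa_j\Re\kappa_l
 \leq\frac{n-1}{n}\Bigl(\sum_j\Re\kappa_j\Bigr)^2
 =n(n-1)\nu(v)^2.
\]
Also \(B(v)=\sum_j\Im\kappa_j\).  Consequently,
\begin{equation}\label{eq:upper}
 B(v)\neq0\quad\text{and}\quad T(v)<0
 \qquad(v\in K\cap\xi^\perp).
\end{equation}

The space \(\xi^\perp\) has signature \((1,3)\).  By \eqref{eq:upper}, the
subspace \(W=\xi^\perp\cap\ker B\) has dimension three and \(Q\) is negative
definite on it.  Choose an orthogonal basis \(e_1,e_2,e_3\) of \(W\) with
\(Q(e_j)=-1\), and choose \(e_0\) orthogonal to \(\xi\) and \(W\) with
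\(Q(e_0)=1\).  Then \eqref{eq:lower} and \eqref{eq:upper} give
\begin{equation}\label{eq:signs}
 T(e_0)<0,\qquad T(e_1),\,T(e_2),\,T(e_3)\geq0.
\end{equation}
Compute \(\Delta\) in the basis \(\xi/\sqrt{Q(\xi)},e_0,e_1,e_2,e_3\).  Since
\(\Delta(\nu^2)=0\) and \(T(\xi)=0\), the result is
\begin{equation}\label{eq:trace}
 \Re\Delta P(\xi)=T(e_0)-T(e_1)-T(e_2)-T(e_3).
\end{equation}
Let \(e_\rho=(0,0,0,0,1)\), and note that \(\nu(e_\rho)=0\).

Suppose first that \(\rho\neq0\) at \(\xi\).  By \eqref{eq:lower},
\(\Re\partial_\rho P(\xi)=0\).  The real part of \eqref{eq:wave} then says
that \eqref{eq:trace} vanishes, contrary to \eqref{eq:signs}.

Suppose next that \(\rho=0\) at \(\xi\).  Then \(e_\rho\in\xi^\perp\), and
\(B(e_\rho)=0\) because \(P\) is even in \(\rho\).  We may therefore take
\(e_3=e_\rho\).  The vector \(e_0\) lies in the hyperplane \(\rho=0\), so
evenness also gives \(\partial_{e_0}\partial_\rho P(\xi)=0\).  Hence
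\[
 T(e_0+e_3)=T(e_0)+T(e_3),\qquad T(e_3)=\Re\partial_\rho^2P(\xi).
\]
The real part of \eqref{eq:wave} now reads
\begin{equation}\label{eq:threshold}
\begin{aligned}
 0&=T(e_0)-T(e_1)-T(e_2)-(2\alpha-2)T(e_3)\\
  &=T(e_0+e_3)-T(e_1)-T(e_2)-(2\alpha-1)T(e_3).
\end{aligned}
\end{equation}
The null vector \(e_0+e_3\) belongs to \(K\cap\xi^\perp\), so
\(T(e_0+e_3)<0\) by \eqref{eq:upper}.  Since \(\alpha\geq1/2\), the last line
of \eqref{eq:threshold} is negative.  This is again a contradiction, so
\(Q(\xi)=0\).
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:stable}]
Let \(\alpha\geq1/2\).  The case \(n=1\) is clear, so assume that
\(n\geq2\).  By \eqref{eq:value}, it is enough to show that every point of
\(\HH^{2n}\) is admissible.

If all \(z_i\) and \(w_i\) equal \(\ii\), then every \(\omega_{ij}\) is zero,
and \eqref{eq:coordinates} gives
\[
 P=(\alpha)_n(2\ii)^n(t_1+\ii t_2)^n.
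\]
This point is admissible.  The admissible set is open, because \(K\) meets the
Euclidean unit sphere in a compact set and the winding number is locally
constant.

To see that it is closed in \(\HH^{2n}\), put
\[
 \|\xi\|=\max\{|a|,|b|,|c|,|d|\},\qquad
 \mu_i=\min\{|\ell_i(\xi)|:\xi\in K,\ \|\xi\|=1\}.
\]
Since \(\rho^2\leq bc-ad\) on \(K\), the function \(\|\xi\|\) is positive on
\(K\), and the minimum is taken over a compact set.  Thus \(\mu_i\) is
continuous in \((z_i,w_i)\), and it is positive by
Lemma~\ref{lem:boundary}.  At an admissible point, apply
Lemma~\ref{lem:minimum} to each of the four choices of \(\nu\), and use the
boundary values in Lemma~\ref{lem:boundary}.  This gives
\begin{equation}\label{eq:bound}
 |P(\xi)|\geq(\alpha)_n\,\mu_1\cdots\mu_n\,\|\xi\|^n
 \qquad(\xi\in K).
\end{equation}
The inequality passes to any limit in \(\HH^{2n}\) of admissible points.  At
such a limit \(P\) has no zero on \(K\), and so the winding number is still
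\(n\).  The admissible set is therefore nonempty, open, and closed in the
connected set \(\HH^{2n}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For (a), let \(\varepsilon>0\) and \(x\in\HH\).  Dividing row \(i\) by
\(\lambda_i+\varepsilon\) and applying the stability just proved shows that
\[
 \per_\alpha\bigl(x+u_i+(\lambda_i+\varepsilon)(v_j+\ii\varepsilon)\bigr)
 \neq0.
\]
As \(\varepsilon\to0\), these polynomials in \(x\) tend to
\(\per_\alpha(xJ+A)\), whose leading coefficient is \((\alpha)_n\).  By
Hurwitz's theorem the limit has no zero in \(\HH\).  Its coefficients are
real, so all its zeros are real.

For (b), we use \cite[Theorem~1.1]{BorceaBranden}: a linear operator on
polynomials of degree at most one in each \(z_i\) sends stable polynomials to
stable polynomials or zero, provided that the image of
\(\prod_i(z_i+w_i)\) is stable in \((z,w)\).  For our operator that image is
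\(G_{n,\alpha}(z,w)\), since \(\cyc(\pi)=\cyc(\pi^{-1})\).
\end{proof}

A random subset of \([n]\) is \emph{strongly Rayleigh} if its generating
polynomial is stable \cite{BBL}.  By part~(b), this property is preserved when
the subset is moved by an independent Ewens random permutation with parameter
\(\alpha\geq1/2\).

\section{Sharpness of the threshold}

We evaluate the \(\alpha\)-permanent of a positive semidefinite matrix of rank
two.  Br\"and\'en \cite{Branden} determined the values of \(\alpha\) for which
\(\alpha\)-permanents of positive semidefinite matrices are always
nonnegative.  Here we need an example of rank two, and we compute it directly.

\begin{proposition}\label{prop:roots}
Let \(\zeta=e^{2\pi\ii/n}\) and \(\beta=\alpha-1/2\).  Then
\begin{equation}\label{eq:roots}
 \per_\alpha\bigl(1+\zeta^{i-j}\bigr)_{i,j\in[n]}
 =2^{1-n}(2\alpha)_n
  \Biggl(1+\sum_{m\geq1}\binom n{2m}\frac{\beta}{\beta+m}\Biggr).
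\end{equation}
\end{proposition}

\begin{proof}
Let \(A\) be the matrix in \eqref{eq:roots}, and put
\(\sigma_r=\sum_js_j\zeta^{rj}\).  Then
\(\det(I-SA)=(1-\sigma_0)^2-\sigma_1\sigma_{-1}\), so
\[
 \det(I-SA)^{-\alpha}
 =\sum_{k\geq0}\frac{(\alpha)_k}{k!}
  (\sigma_1\sigma_{-1})^k(1-\sigma_0)^{-2\alpha-2k}.
\]
The coefficient of \(s_1\cdots s_n\) in
\((\sigma_1\sigma_{-1})^k\sigma_0^{n-2k}\) is \(k!^2(n-2k)!\,N_k\), where
\[
 N_k=[X^kY^k]\prod_{j=1}^n(1+X\zeta^j+Y\zeta^{-j}).
\]
Using \eqref{eq:master} and
\((2\alpha)_{2k}=4^k(\alpha)_k(\beta+1)_k\), we find that
\begin{equation}\label{eq:Nk}
 \per_\alpha(A)=(2\alpha)_n\sum_k\frac{k!}{(\beta+1)_k}\,\frac{N_k}{4^k}.
\end{equation}

For small \(X,Y\), put \(\lambda_\pm=(1\pm\sqrt{1-4XY})/2\).  The \(j\)-th
factor in the product defining \(N_k\) equals
\((\lambda_++X\zeta^j)(1+Y\zeta^{-j}/\lambda_+)\).  The product is therefore
\(\lambda_+^n+\lambda_-^n-(-X)^n-(-Y)^n\).  Keeping the terms of equal degree
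in \(X\) and \(Y\), and writing \(\tau=4XY\), gives
\[
 \sum_k\frac{N_k}{4^k}\tau^k
 =2^{1-n}\sum_{m\geq0}\binom n{2m}(1-\tau)^m.
\]
By the Chu--Vandermonde identity, the linear map
\(\tau^k\mapsto k!/(\beta+1)_k\) sends \((1-\tau)^m\) to
\((\beta)_m/(\beta+1)_m\).  This equals \(1\) for \(m=0\) and
\(\beta/(\beta+m)\) for \(m\geq1\).  Substitution in \eqref{eq:Nk} proves
\eqref{eq:roots}.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:stable}]
Let \(0<\alpha<1/2\), so that \(-1/2<\beta<0\).  No term of the sum over
\(m\) in \eqref{eq:roots} is positive.  The term \(m=1\) shows that
\eqref{eq:roots} is negative as soon as
\[
 \binom n2>\frac{1+2\alpha}{1-2\alpha}.
\]
Fix such an \(n\).  For real \(r\), the matrix \((1+r^2\zeta^{i-j})\) is
Hermitian, so its \(\alpha\)-permanent is real.  That number is positive at
\(r=0\) and negative at \(r=1\).  Hence it vanishes at some \(r\in(0,1)\).

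The map \(\varphi(z)=(z-\ii)/(z+\ii)\) sends \(\HH\) onto the open unit disk.
Choose \(z,w\in\HH^n\) with \(\varphi(z_i)=-r\zeta^i\) and
\(\varphi(w_j)=r\zeta^{-j}\).  Then
\[
 1+r^2\zeta^{i-j}=1-\varphi(z_i)\varphi(w_j)
 =\frac{2\ii\,(z_i+w_j)}{(z_i+\ii)(w_j+\ii)}.
\]
Removing the nonzero row and column factors gives
\(G_{n,\alpha}(z,w)=0\).
\end{proof}

\section{Monotone matrices with nonreal zeros}

\begin{proof}[Proof of Theorem~\ref{thm:false}(a)]
Fix \(\gamma>0\), to be chosen below.  For all sufficiently large \(t\), the
matrix
\begin{equation}\label{eq:matrix}
 A(t)=\begin{pmatrix}
 -t^3&1&1&1\\
 -t^3&0&0&1\\
 -t^4&-\gamma t^2&0&1\\
 -t^4&-t^4&-t^3&-t^3
 \end{pmatrix}
\end{equation}
is doubly monotone.  The entries involving \(t\) lie in column \(1\), in row
\(4\), and in position \((3,2)\).

Consider the term of a permutation \(\pi\) in \(\per_\alpha(xJ+A(t))\).  If
\(\pi(3)=2\), its degree in \(t\) is \(8\), except when \(\pi(4)=1\), in which
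case it is \(6\).  If \(\pi(3)\neq2\), its degree is at most \(8\), with
equality exactly when \(\pi(3)=1\) and \(\pi(4)=2\).  The six permutations of
degree \(8\), in one-line notation, contribute as follows:
\[
\begin{array}{c|c@{\qquad\quad}c|c}
 \pi&\text{coefficient of }t^8&\pi&\text{coefficient of }t^8\\ \hline
 3412&\alpha^2(x+1)^2&1423&-\gamma\alpha^2(x+1)\\
 4312&\alpha x(x+1)&3124&-\gamma\alpha^2(x+1)\\
 1324&-\gamma\alpha^3x&4123&-\gamma\alpha(x+1)
\end{array}
\]
Consequently, coefficientwise in \(x\),
\begin{equation}\label{eq:limit}
 \lim_{t\to\infty}t^{-8}\per_\alpha(xJ+A(t))
 =\alpha\bigl(f(x)-\gamma g(x)\bigr),
\end{equation}
where
\[
 f(x)=(x+1)\bigl((\alpha+1)x+\alpha\bigr),\qquad
 g(x)=(\alpha+1)^2x+2\alpha+1.
\]

The zero of \(g\) is \(x_0=-(2\alpha+1)/(\alpha+1)^2\), and
\[
 f(x_0)=\frac{\alpha^2(\alpha^2-\alpha-1)}{(\alpha+1)^3},\qquad
 f'(x_0)=\frac{(2\alpha+1)(\alpha-1)}{\alpha+1}.
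\]
When \(\alpha=1\), we have \(g=f'\), so the zeros interlace.  The residue of
\(f/g\) at \(x_0\) changes sign as \(\alpha\) passes \((1+\sqrt5)/2\), and
beyond that value both displayed numbers are positive.  For such \(\alpha\),
take \(\gamma=f'(x_0)/(\alpha+1)^2>0\).  Taylor expansion at \(x_0\) gives
\[
 f(x)-\gamma g(x)=(\alpha+1)(x-x_0)^2+f(x_0),
\]
which has two nonreal zeros.  By \eqref{eq:limit} and Hurwitz's theorem,
\(\per_\alpha(xJ+A(t))\) has a nonreal zero for all large \(t\).  Finally,
adding a large multiple of \(J\) makes the entries positive and translates the
zeros by a real number.
\end{proof}

For example, \(\alpha=2\) gives \(\gamma=5/27\) and
\(f-\gamma g=3(x+5/9)^2+4/27\).

\begin{proof}[Proof of Theorem~\ref{thm:false}(b)]
For nonzero \(y_1,y_2\), summing over the six permutations gives
\begin{equation}\label{eq:three}
 \per_\alpha\begin{pmatrix}y_1&y_2&y_3\\y_1&y_2&1\\1&1&1\end{pmatrix}
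 =\alpha y_1y_2\left(\alpha(\alpha+1)
   +\frac{\alpha y_3+1}{y_1}+\frac{\alpha+y_3}{y_2}\right).
\end{equation}
At \(y_3=-1\), the two numerators are \(1-\alpha\) and \(\alpha-1\), which
have opposite signs.  Thus \eqref{eq:three} vanishes when
\[
 y_3=-1,\qquad \frac1{y_1}=\ii,\qquad
 \frac1{y_2}=\ii-\frac{\alpha(\alpha+1)}{\alpha-1}.
\]
Keep \(y_1\) fixed, replace \(y_3\) by \(-1-\ii\varepsilon\) with
\(\varepsilon>0\) small, and solve again for \(1/y_2\).  By continuity, this
gives a zero of \eqref{eq:three} with \(y_1,y_2,y_3\) all in the open lower
half-plane.

Since \(1/(y_j-1)\in\HH\), we can write it as \((\ii+c_j)/\delta_j\) with
\(c_j\in\R\) and \(\delta_j>0\).  Then
\(y_j=(\ii+c_j+\delta_j)/(\ii+c_j)\).  Multiplying column \(j\) of the matrix
in \eqref{eq:three} by \(\ii+c_j\) produces \(\ii J+A\), where
\[
 A=\begin{pmatrix}
 c_1+\delta_1&c_2+\delta_2&c_3+\delta_3\\
 c_1+\delta_1&c_2+\delta_2&c_3\\
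 c_1&c_2&c_3
 \end{pmatrix}.
\]
The columns of \(A\) are weakly decreasing, and
\(\per_\alpha(\ii J+A)=0\).
\end{proof}

\section{Further questions}

We have not decided the doubly monotone problem for
\(0<\alpha\leq(1+\sqrt5)/2\) with \(\alpha\neq1\), nor the companion
conjecture on nonbipartite matchings in \cite{Haglund}.  It also remains to
find, for each fixed \(n\), all \(\alpha<1/2\) for which \(G_{n,\alpha}\) is
stable.

\end{document}
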